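\documentclass[12pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Waring Numbers of Logarithmic Size in Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime, and let $t$ be the number of nonzero $k$th powers
modulo $p$. We show that if $\varphi(t)\geq \log p$, then every residue
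is a signed sum of $O(\log p)$ $k$th powers. For odd $k$ this is a
bound for Waring's number itself. It replaces Konyagin's bound
$(\log p)^{2+\epsilon}$ by one that is best possible up to the
constant. We deduce it from a diameter bound for any finite abelian
group with a generating set that is invariant under a group of
automorphisms. That bound also applies to the orbital graphs of
primitive affine groups.
\end{abstract}

\section{Introduction}\label{intro}

Let $\F_q$ be a finite field and $k$ a positive integer. Let $H$ be the
group of nonzero $k$th powers in $\F_q$, and put $t=|H|$. We assume that
$H$ generates $\F_q$ additively, which is automatic for a prime field.
\emph{Waring's number} $\gamma(k,q)$ is the least $s$ such that every
element of $\F_q$ is a sum of $s$ $k$th powers. Its signed version
$\delta(k,q)$ is the least $s$ such that every element has the form
\begin{align*}
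\pm x_1^k\pm\cdots\pm x_s^k .
\end{align*}
The two numbers agree when $-1\in H$, and in particular when $k$ is odd.
All logarithms in this paper are to base $2$.

For a prime $p$, the size of these numbers depends strongly on $t$. If
$t$ is fixed, they have order $p^{1/\varphi(t)}$; see Bovey
\cite{Bovey} and Cipra, Cochrane and Pinner \cite{CCP}. If $t$ is large,
the sum-product method of Glibichuk and Konyagin \cite{GK} applies, and
gives $\gamma(k,p)\ll 4^{\log p/\log t}$ \cite{CP,CC}. That bound is
$O(\log p)$ only when $t$ is at least $p^{c/\log\log p}$. Between these
ranges, the best published result known to us is that of Konyagin
\cite{Kon}. He proved in 1992 that
\begin{align*}
\gamma(k,p)\ll_{\epsilon}(\log p)^{2+\epsilon}
\end{align*}
whenever $t\geq\log p$, and for slightly smaller $t$ as well. His proof
estimates Gauss sums by means of Dobrowolski's lower bound for the Mahler
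measure.

On the other hand, a counting argument shows that $\gg\log p$ terms are
needed when $t$ has order $\log p$. This raises the question of whether
the counting bound is the truth. Once $\varphi(t)$ reaches $\log p$, so
that $p^{1/\varphi(t)}$ is bounded, do $O(\log p)$ terms always suffice?
We show that they do for signed sums, and hence for all odd $k$.

\begin{theorem}\label{waring}
There is an absolute constant $C$ such that
\begin{align*}
\delta(k,q)\leq C\,q^{2/\varphi(t)}\log q .
\end{align*}
In particular, if $\varphi(t)\geq\log q$, then
$\delta(k,q)\leq 4C\log q$. If in addition $k$ is odd or $q$ is even,
then $\gamma(k,q)\leq 4C\log q$.
\end{theorem}

The proof uses nothing about $H$ except that it acts by automorphisms.
Let $A\neq0$ be a finite abelian group and $G$ a group of automorphisms
of $A$. Then $G$ also acts on $\hat A=\Hom(A,\R/\Z)$. By a
\emph{$G$-lattice} we mean a free abelian group of finite rank with a
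linear action of $G$. Define
\begin{align*}
D(G,A):=\min\{\rk L: L \textrm{ is a $G$-lattice with }
\Hom_G(L,\hat A)\neq 0\}.
\end{align*}
For a generating set $\Omega$ of $A$, let $\diam(A,\Omega)$ be the least
$s$ such that every element of $A$ is a sum of at most $s$ elements of
$\Omega\cup-\Omega$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $A$ and $G$ as
above, and every $G$-invariant generating set $\Omega$ of $A$,
\begin{align*}
\diam(A,\Omega)\leq C\,|A|^{2/D(G,A)}\log|A| .
\end{align*}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The order $\log q$ in Theorem \ref{waring} cannot be lowered, even
for prime $q$ and odd $k$ (Remark \ref{sharp}).
\item When $-1\notin H$, we do not reach the same order for unsigned
sums. In that case we prove $\gamma(k,q)\ll\log q\,\log\log q$ for
$\varphi(t)\geq\log q$ (Corollary \ref{unsigned}).
\item The proof uses neither Lehmer's conjecture nor any lower bound for
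the Mahler measure.
\item Theorem \ref{main} bounds the orbital diameter of a primitive
affine group (Corollary \ref{affine}). This quantity was studied by
Liebeck, Macpherson and Tent \cite{LMT}. Mar\'oti and Skresanov
\cite{MS} gave bounds exponential in the dimension and in
$\log|A|/\log|G|$. Skresanov \cite{Sk} gave a bound cubic in the
dimension when the characteristic divides $|G|$.
\end{itemize}
\end{remark}

As in \cite{Bovey,CCP}, we work with a lattice of relations among the
generators. Our main external input is the bound of Regev and
Stephens-Davidowitz \cite{RSD} for the covering radius of a semistable
lattice. The lattice of all relations has rank $|\Omega|$, which may be
far larger than $\log|A|$. We therefore select $O(\log|A|)$ generators,
one at a time. If no further generator improves the lattice, then all of
$\Omega$ maps into a small ball in a torus. We use the symmetry of
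$\Omega$ to show that such a torus has small volume.

\section{Determinants and Covering Radii}\label{sec2}

A \emph{lattice} is a discrete subgroup $\Gamma$ of a real vector space,
with a Euclidean norm on its span $\R\Gamma$. We write $\det\Gamma$ for
its covolume in $\R\Gamma$, with $\det 0=1$. Its covering radius
$\mu(\Gamma)$ is the largest distance from a point of $\R\Gamma$ to
$\Gamma$. A sublattice $N$ is \emph{primitive} if $N=\Gamma\cap\R N$. In
that case we identify $\Gamma/N$ with the projection of $\Gamma$
orthogonal to $N$, and we have
\begin{align}
\det\Gamma=\det N\cdot\det(\Gamma/N),\qquad
\mu(\Gamma)^2\leq\mu(N)^2+\mu(\Gamma/N)^2. \label{quot}
\end{align}
A lattice has only finitely many sublattices with determinant below a
given bound. Any two sublattices satisfy
\begin{align}
\det(N\cap N')\,\det(N+N')\leq\det N\,\det N'. \label{submod}
\end{align}

We recall the canonical filtration of Stuhler \cite{St} and Grayson
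\cite{Gr}. The \emph{root determinant} of $\Gamma\neq0$ is
$(\det\Gamma)^{1/\rk\Gamma}$. We call $\Gamma$ \emph{semistable} if no
nonzero sublattice has smaller root determinant. Every lattice has a
unique filtration by primitive sublattices whose successive quotients are
semistable with strictly increasing root determinants. If $\Gamma$ has
rank $n$, let
\begin{align*}
\theta_1\leq\cdots\leq\theta_n
\end{align*}
be these root determinants, each repeated according to the rank of its
quotient.

For $\tau>0$, let $N_\tau(\Gamma)$ be the term of the filtration
accounting for the $\theta_l\leq\tau$. It minimizes
\begin{align*}
h_\tau(N):=\log\det N-\rk N\cdot\log\tau
\end{align*}
among all sublattices $N$ of $\Gamma$, and it contains every other
minimizer. It follows that
\begin{align}
N_\tau(\Gamma)\subseteq N_\tau(\Gamma')
\quad\textrm{whenever $\Gamma$ is a sublattice of $\Gamma'$.}
\label{mono}
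\end{align}
Indeed, call these two lattices $N$ and $N'$. Then
$h_\tau(N\cap N')\geq h_\tau(N)$, so \eqref{submod} gives
$h_\tau(N+N')\leq h_\tau(N')$, and therefore $N+N'\subseteq N'$.

We measure the part of $\Gamma$ above $\tau$ by
\begin{align*}
\nu_\tau(\Gamma)&:=\#\{l:\theta_l>\tau\}
=\rk\Gamma-\rk N_\tau(\Gamma),\\
\Psi_\tau(\Gamma)&:=\sum_{\theta_l>\tau}\log(\theta_l/\tau)
=h_\tau(\Gamma)-h_\tau(N_\tau(\Gamma)),\\
F_\tau(\Gamma)&:=\Psi_\tau(\Gamma)+\nu_\tau(\Gamma).
\end{align*}
All three are nonnegative and are nonincreasing in $\tau$. If
$\nu_\tau(\Gamma)>0$, then $\Psi_\tau(\Gamma)>0$.

Regev and Stephens-Davidowitz \cite[\S6]{RSD} proved the following
theorem with the isotropic constant in dimensions up to $n$, times an
absolute factor, in place of $C_0$. Klartag and Lehec \cite{KL} proved
that the isotropic constant is bounded independently of the dimension.

\begin{theorem}[\cite{RSD,KL}]\label{cover}
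There is an absolute constant $C_0$ such that every semistable lattice of
rank $n$ and determinant $1$ has covering radius at most $C_0\sqrt n$.
\end{theorem}

As in \cite{RSD}, we apply this to each rescaled quotient of the
canonical filtration. By \eqref{quot}, every lattice then satisfies
\begin{align}
\mu(\Gamma)^2\leq C_0^2\sum_{l=1}^n\theta_l^2. \label{mu}
\end{align}

\section{Proof of Theorem \ref{main}}

Fix $A$, $G$ and $\Omega$, and write $q=|A|$ and $D=D(G,A)$. We first
extract a lower bound for determinants from the action of $G$. Let
\begin{align*}
\cL:=\{b\in\R^\Omega: \textrm{there is } \chi\in\hat A
\textrm{ with } b(\omega)\equiv\chi(\omega) \bmod \Z
\textrm{ for all }\omega\in\Omega\}.
\end{align*}
The character $\chi$ is determined by $b$, because $\Omega$ generates
$A$. So $\cL$ is a discrete subgroup of $\R^\Omega$, and there is an
exact sequence of $G$-modules
\begin{align*}
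0\to\Z^\Omega\to\cL\to\hat A\to0 .
\end{align*}
Consider a subgroup $P\subseteq\cL$ together with some Euclidean norm
$\|\cdot\|$ on $\R P$. We call $P$ \emph{admissible} if
\begin{align*}
\|b\|_\infty:=\max_{\omega\in\Omega}|b(\omega)|\leq\|b\|
\qquad\textrm{for all } b\in\R P .
\end{align*}
The determinants of $P$ and its sublattices are taken with respect to
this norm. Sublattices of an admissible lattice are admissible.

\begin{lemma}\label{hadamard}
If $P$ is admissible, then $\det P\geq1/q$. If moreover
$P\subseteq\Z^\Omega$, then $\det P\geq1$.
\end{lemma}

\begin{proof}
Let $r=\rk P$. Choose $r$ elements of $\Omega$ such that evaluation at
them is an isomorphism $\R P\to\R^r$. Each evaluation is a linear form of
norm at most $1$, so by Hadamard's inequality this isomorphism does not
increase volume. It maps $P\cap\Z^\Omega$ into $\Z^r$. Hence
$\det(P\cap\Z^\Omega)\geq1$. Finally, $P\cap\Z^\Omega$ has index at most
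$q$ in $P$.
\end{proof}

For lattices of small rank we can do much better, by applying Lemma
\ref{hadamard} to a sum of translates.

\begin{lemma}\label{key}
Let $M$ be admissible of rank $r$, and let $j$ be a positive integer with
$(j-1)r\leq D$. Then
\begin{align*}
\det M\geq j^{-r/2}q^{-2/j}.
\end{align*}
\end{lemma}

\begin{proof}
Multiply the norm of $M$ by $\sqrt j$. We then have
\begin{align}
\|b\|_\infty\leq\|b\|/\sqrt j\qquad(b\in\R M), \label{scaled}
\end{align}
and we must show that $\det M\geq q^{-2/j}$. Let $\Delta\geq0$ be the
maximum of $-\log\det K$ over the sublattices $K$ of $M$. It is enough to
prove that $\Delta\leq(2/j)\log q$. Replacing $M$ by a sublattice that
attains the maximum, we may assume that $\log\det M=-\Delta$ and
$\rk M\leq r$.

For $g\in G$, give $gM$ the norm transported from $M$. It again satisfies
\eqref{scaled}. For a subspace $U$ of $\R^\Omega$, define
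\begin{align*}
f_g(U):=\max_{K\subseteq gM\cap U}(-\log\det K),\qquad
f(U):=\frac1{|G|}\sum_{g\in G}f_g(U),
\end{align*}
where $K$ runs over sublattices and $\det K$ is computed in $gM$. The
function $f$ is $G$-invariant, and it takes finitely many values, all in
$[0,\Delta]$. Applying \eqref{submod} inside each $gM$ gives
\begin{align}
f(U+U')+f(U\cap U')\geq f(U)+f(U'). \label{super}
\end{align}
We claim that
\begin{align}
f(U)\leq\frac{\Delta}{D}\dim U\qquad\textrm{for every } U.
\label{claim}
\end{align}

To see this, consider the subspaces that maximize
$f(U)-(\Delta/D)\dim U$. By \eqref{super}, the sum of two maximizers is a
maximizer. So there is a largest one, $U_*$, and it is $G$-invariant.
(This is the usual uniqueness argument for Harder--Narasimhan
filtrations.) It suffices to check \eqref{claim} for $U_*$. If
$\dim U_*\geq D$, it follows from $f\leq\Delta$. If $\dim U_*<D$, then
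$\cL\cap U_*$ is a $G$-lattice of rank less than $D$, so its image in
$\hat A$ is zero. Thus $gM\cap U_*\subseteq\Z^\Omega$ for every $g$, and
Lemma \ref{hadamard} gives $f(U_*)=0$. This proves \eqref{claim}.

Now choose $g_1,\dots,g_j\in G$ in turn. Put $P_0=0$ and
$P_i=g_1M+\cdots+g_iM$, and let $U_i=\R P_i$. Since
$\dim U_{i-1}\leq(i-1)r$, by \eqref{claim} we can choose $g_i$ so that
$f_{g_i}(U_{i-1})\leq\Delta(i-1)r/D$. The primitive sublattice
$K_i=g_iM\cap U_{i-1}$ of $g_iM$ then satisfies
\begin{align}
\log\det(g_iM/K_i)=-\Delta-\log\det K_i
\leq-\Delta\Big(1-\frac{(i-1)r}{D}\Big). \label{step}
\end{align}

Give $U_j$ the quotient norm from the orthogonal direct sum of the spaces
$\R g_iM$:
\begin{align*}
\|b\|^2=\min\Big\{\sum_{i=1}^j\|b_i\|^2:\ b=\sum_{i=1}^jb_i,\
b_i\in\R g_iM\Big\}.
\end{align*}
By \eqref{scaled} and the Cauchy--Schwarz inequality, $P_j$ is
admissible. Give each $P_i$ the norm induced from $U_j$.

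The inclusion $\R g_iM\to U_j$ does not increase norms. Neither,
therefore, does the isomorphism $\R g_iM/\R K_i\to U_i/U_{i-1}$ that it
induces. This isomorphism maps $g_iM/K_i$ onto
$P_i/(P_i\cap U_{i-1})$. Also, $P_{i-1}$ has finite index in
$P_i\cap U_{i-1}$. Hence
\begin{align*}
\det P_i\leq\det P_{i-1}\cdot\det(g_iM/K_i).
\end{align*}
Combining this with \eqref{step} and Lemma \ref{hadamard}, we obtain
\begin{align*}
-\log q\leq\log\det P_j
\leq-\Delta\Big(j-\frac{j(j-1)r}{2D}\Big)\leq-\frac{\Delta j}{2},
\end{align*}
as required.
\end{proof}

We turn to the selection of generators. A \emph{list} is a sequence
$S=((\omega_1,w_1),\dots,(\omega_n,w_n))$ in which the
$\omega_l\in\Omega$ generate $A$ and the \emph{weights} $w_l$ are real
numbers $\geq1$. Repetitions are allowed. Give $\R^n$ the inner product
$\langle x,y\rangle=\sum_l x_ly_l/w_l^2$, and set
\begin{align*}
\Gamma_S:=\Big\{x\in\Z^n:\sum_l x_l\omega_l=0\Big\},\qquad
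W(S):=\sum_l w_l^2 .
\end{align*}
Then $\Z^n/\Gamma_S\cong A$. Every coset contains a vector $x$ with
$\|x\|\leq\mu(\Gamma_S)$, and $\sum_l|x_l|\leq\|x\|\sqrt{W(S)}$ by the
Cauchy--Schwarz inequality. Thus
\begin{align}
\diam(A,\Omega)\leq\mu(\Gamma_S)\sqrt{W(S)}. \label{diam}
\end{align}
The next lemma describes the effect of lengthening a list by one term.

\begin{lemma}\label{append}
Let $S$ be a list of length $n$. Let $\omega\in\Omega$, $w\geq1$ and
$\tau\geq4$, and let $S'$ be $S$ followed by $(\omega,w)$. Then
$F_\tau(\Gamma_{S'})\leq F_\tau(\Gamma_S)$. If
$F_\tau(\Gamma_{S'})>F_\tau(\Gamma_S)-1$, then there is $z\in\Z^n$ with
\begin{align*}
\sum_l z_l\omega_l=\omega\qquad\textrm{and}\qquad
\dist\big(z,\R N_\tau(\Gamma_S)\big)\leq 2/w .
\end{align*}
\end{lemma}

\begin{proof}
Write $\Gamma,N,\nu,\Psi,F$ for $\Gamma_S$, $N_\tau(\Gamma_S)$ and the
three associated numbers, and use primes for the same objects attached to
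$S'$. Write $h=h_\tau$. Since the $\omega_l$ generate $A$, the last
coordinate maps $\Gamma'$ onto $\Z$, with kernel $\Gamma$. So
$\det\Gamma'=(\det\Gamma)/w$, and
\begin{align}
\Psi'=\Psi-\log(w\tau)-\big(h(N')-h(N)\big). \label{change}
\end{align}
By \eqref{mono}, $N\subseteq N'$. There are two cases.

\vspace{8pt}\noindent\textbf{Case I:}\enspace $N'\subseteq\Gamma$.

Here $h(N')\geq h(N)$, since $N$ minimizes $h$ in $\Gamma$. So
\eqref{change} gives $\Psi'\leq\Psi-2$. Also $\nu'\leq\nu+1$. Hence
$F'\leq F-1$.

\vspace{8pt}\noindent\textbf{Case II:}\enspace $N'\not\subseteq\Gamma$.

Put $N''=N'\cap\Gamma$, so that $N\subseteq N''$. We have $N'=N''+\Z v$
for some $v=(-z,a)$ with $z\in\Z^n$ and $a$ a positive integer. As
$v\in\Gamma'$, we have $\sum_l z_l\omega_l=a\omega$. The distance $\rho$
from $v$ to $\R N''$ is given by
\begin{align}
\rho^2=a^2/w^2+\dist(z,\R N'')^2. \label{rho}
\end{align}
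Now $h(N')=h(N'')+\log(\rho/\tau)\geq h(N)+\log(\rho/\tau)$, and
$\nu'=n-\rk N''$. By \eqref{change},
\begin{align*}
F'\leq F-\log(w\rho)-(\rk N''-\rk N).
\end{align*}
Both subtracted terms are nonnegative, so $F'\leq F$. If $F'>F-1$, then
$\R N''=\R N$ and $w\rho<2$. By \eqref{rho}, this forces $a=1$ and
$\dist(z,\R N)<2/w$.
\end{proof}

For the rest of the proof, set
\begin{align*}
m=\min\{D,\lceil\log q\rceil\},\qquad Q=q^{2/m},\qquad
\tau_i=2^{i+2}Q,\qquad r_i=m/16^i\qquad(i\geq0).
\end{align*}
We say that a list $S$ is \emph{$i$-complete} if there is no
$\omega\in\Omega$ for which appending $(\omega,2^i)$ lowers
$F_{\tau_i}(\Gamma_S)$ by $1$ or more.

\begin{lemma}\label{complete}
If $S$ is $i$-complete, then $F_{\tau_i}(\Gamma_S)\leq r_i/2$.
\end{lemma}

\begin{proof}
Put $w=2^i$ and $\tau=\tau_i$, and write $\Gamma,N,\nu,\Psi$ as in the
previous proof. If $\nu=0$, then $F_\tau(\Gamma)=0$, so we may assume
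that $\nu\geq1$. Let $E$ be the orthogonal complement of $N$ in $\R^n$,
and let $\pr$ be the orthogonal projection onto $E$. Let
\begin{align*}
M=\{y\in E:\langle y,\Gamma\rangle\subseteq\Z\}
\end{align*}
be the lattice dual to $\Gamma/N$. It has rank $\nu$, and
\begin{align}
-\log\det M=\log\det(\Gamma/N)=\Psi+\nu\log\tau. \label{detM}
\end{align}

By Lemma \ref{append}, each $\omega\in\Omega$ is represented by some
$z_\omega\in\Z^n$ with $\|\pr z_\omega\|\leq2/w$. Define a linear map
\begin{align*}
\beta:E\to\R^\Omega,\qquad
\beta(y)(\omega)=\langle y,z_\omega\rangle .
\end{align*}
Then $\|\beta(y)\|_\infty\leq(2/w)\|y\|$. For $y\in M$, the map
$x\mapsto\langle y,x\rangle \bmod \Z$ is a character $\chi_y$ of
$\Z^n/\Gamma=A$, and $\beta(y)$ reduces to $\chi_y$ on $\Omega$. Hence
$\beta(M)\subseteq\cL$.

Let $M_0=M\cap\ker\beta$, a primitive sublattice of $M$. If $y\in M_0$,
then $\chi_y=0$, so $y$ lies in the lattice dual to $\Z^n$. That lattice
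has an orthogonal basis with lengths $w_l\geq1$. By the Cauchy--Binet
formula, its sublattices have determinant at least $1$. So
$\det M_0\geq1$, and $\det M\geq\det(M/M_0)$.

Because $\cL$ is discrete, $\beta$ identifies $M/M_0$ with $\beta(M)$ and
also identifies their real spans. With $2/w$ times the quotient norm,
this lattice is admissible. Let $r\leq\nu$ be its rank, and put
$j=\lceil m/\nu\rceil$. Then $(j-1)r\leq(j-1)\nu<m\leq D$, so Lemma
\ref{key} gives
\begin{align*}
\det(M/M_0)\geq\Big(\frac{2\sqrt j}{w}\Big)^{-r}q^{-2/j}
\geq\max\Big\{1,\frac{2\sqrt j}{w}\Big\}^{-\nu}Q^{-\nu}.
\end{align*}
In the last step we used $j\nu\geq m$. Comparing with \eqref{detM}, and
inserting the values of $w$ and $\tau$, we find
\begin{align}
0<\Psi\leq\nu\log\max\Big\{\frac1{2^{i+2}},\
\frac{\sqrt j}{2\cdot4^i}\Big\}. \label{psi}
\end{align}
The maximum must exceed $1$, so $j>4\cdot16^i$. It follows that
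$m/\nu>j-1\geq4\cdot16^i$, that is, $\nu<r_i/4$. It also follows that
$j\leq2(j-1)<2m/\nu$. Since $\log x\leq x$, \eqref{psi} now gives
\begin{align*}
\Psi\leq\frac\nu2\log\frac{j}{4\cdot16^i}
\leq\frac\nu2\log\frac{r_i}{2\nu}\leq\frac{r_i}4 .
\end{align*}
Adding the bounds for $\nu$ and $\Psi$ proves the lemma.
\end{proof}

\textbf{Construction of the list.} Begin with at most $\log q$ elements
of $\Omega$ that generate $A$, each with weight $1$. The corresponding
lattice has rank at most $\log q$ and determinant $q$, and its
sublattices have determinant at least $1$. So at the start
$F_{\tau_0}\leq2\log q$.

Let $I$ be the least nonnegative integer with $r_I\leq1$. We perform
stages $i=0,1,\dots,I$. In stage $i$ we keep appending terms
$(\omega,2^i)$ that lower $F_{\tau_i}$ by at least $1$, until the list is
$i$-complete. As $F_{\tau_i}\geq0$, each stage ends, and stage $0$
appends at most $2\log q$ terms. At the end of stage $i$, Lemma
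\ref{complete} gives
\begin{align*}
F_{\tau_{i+1}}\leq F_{\tau_i}\leq r_i/2 ,
\end{align*}
so stage $i+1$ appends at most $r_i/2$ terms. Let $S$ be the final list
and $n$ its length. Then
\begin{align}
n\leq W(S)\leq3\log q+\sum_{i\geq0}4^{i+1}\frac{r_i}2
\leq3(m+\log q). \label{weight}
\end{align}

By the first assertion of Lemma \ref{append}, later stages do not
increase $F_{\tau_i}$. Therefore $\nu_{\tau_i}(\Gamma_S)\leq r_i/2$ for
every $i\leq I$, and in particular $\nu_{\tau_I}(\Gamma_S)=0$. We group
the root determinants $\theta_l$ of $\Gamma_S$ according to the intervals
$(0,\tau_0]$ and $(\tau_i,\tau_{i+1}]$, and obtain
\begin{align*}
\sum_{l=1}^n\theta_l^2
\leq n\tau_0^2+\sum_{i=0}^{I-1}\frac{r_i}2\,\tau_{i+1}^2
\leq16Q^2n+43Q^2m\leq91Q^2(m+\log q).
\end{align*}
Together with \eqref{mu}, \eqref{diam} and \eqref{weight}, this gives
\begin{align*}
\diam(A,\Omega)\leq17C_0\,Q\,(m+\log q).
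\end{align*}
Finally, $m\leq2\log q$ and $Q\leq4q^{2/D}$. So Theorem \ref{main} holds
with $C=204\,C_0$. \hfill$\square$

\begin{proof}[Proof of Theorem \ref{waring}]
Take $A=\F_q$ and $G=\Omega=H$, with $H$ acting by multiplication. Then
$\delta(k,q)=\diam(A,\Omega)$, and it suffices to show that
$D(H,\F_q)\geq\varphi(t)$.

Let $g$ generate $H$, and let $L$ be an $H$-lattice of rank less than
$\varphi(t)$. The characteristic polynomial $R$ of $g$ on $L$ is a
product of cyclotomic polynomials $\Phi_d$ with $d\mid t$ and $d\neq t$.
Since $g^{-1}$ has order $t$ in $\F_q^*$, we have $R(g^{-1})\neq0$ in
$\F_q$. The operator $R(g)$ on $\hat A$ is dual to multiplication by
$R(g^{-1})$, so it is invertible. But $R(g)$ annihilates $L$. Hence
$\Hom_H(L,\hat A)=0$.
\end{proof}

\begin{remark}\label{sharp}
Let $\ell$ be a large prime. By the Siegel--Walfisz theorem there is a
prime $p$ with $p\equiv1\pmod\ell$, $p\equiv3\pmod4$ and
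$2^{\ell/2}<p<2^{\ell-1}$. Then $k=(p-1)/(2\ell)$ is odd, and $t=2\ell$
satisfies $\varphi(t)>\log p$ and $t<4\log p$. If $s\leq(\log p)/10$, the
number of sums of $s$ $k$th powers is at most
\begin{align*}
\binom{s+t}{s}\leq32^s\Big(\frac{32}{31}\Big)^t<p^{7/10}.
\end{align*}
Hence $\gamma(k,p)=\delta(k,p)>(\log p)/10$ for these pairs $(k,p)$.
\end{remark}

Signs can always be removed at the cost of a factor $\log\log q$. The
comparison is a known one (cf.\ \cite{CP}), and we include its short
proof.

\begin{corollary}\label{unsigned}
If $\varphi(t)\geq\log q$, then
$\gamma(k,q)\leq8C(1+\log\log q)\log q$.
\end{corollary}

\begin{proof}
Let $B$ be the set of sums of $\delta(k,q)$ $k$th powers, so that
$B-B=\F_q$. For any nonempty $X\subseteq\F_q$, Ruzsa's triangle
inequality gives $q|X|=|X|\,|B-B|\leq|X+B|^2$. By induction, the $s$-fold
sumset $sB$ has at least $q^{1-2^{-s}}$ elements. For
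$s=1+\lfloor\log\log q\rfloor$ this exceeds $q/2$, and so
$sB+sB=\F_q$. Thus $\gamma(k,q)\leq2s\,\delta(k,q)$, and Theorem
\ref{waring} applies.
\end{proof}

Let $V$ be a finite vector space over $\F_p$, and let
$G\subseteq\GL(V)$ be irreducible. The \emph{orbital diameter} of the
primitive group $V\rtimes G$ is the largest diameter of its undirected
orbital graphs. Equivalently, it is the maximum of $\diam(V,Gv)$ over
$v\neq0$.

\begin{corollary}\label{affine}
Put $D=D(G,V)$. The orbital diameter of $V\rtimes G$ is at most
$C|V|^{2/D}\log|V|$. If $p\nmid|G|$, it is at least $(|V|^{1/D}-1)/2$.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{main}. For the lower bound, the
definition of $D$ provides an irreducible $\Q G$-module $Y$ of dimension
at most $D$ whose reduction modulo $p$ has $\hat V$ as a composition
factor. Rational representations of $G$ are self-dual, so $V$ is a
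composition factor as well.

Choose an invariant inner product and a full $G$-lattice in $Y$. Let $u$
be a shortest nonzero vector of this lattice, and put $L=\Z[G]u$. Then
$L$ has full rank in $Y$. As $p\nmid|G|$, the module $L/pL$ is
semisimple, so there is a surjective $G$-homomorphism $L\to V$. Let
$v\neq0$ be the image of $u$.

Sums of at most $s$ elements of $\pm Gu$ lie in the ball of radius
$s\|u\|$, and distinct sums are at least $\|u\|$ apart. By comparing
volumes, there are at most $(2s+1)^D$ of them. Hence
$(2s+1)^D\geq|V|$ for $s=\diam(V,Gv)$.
\end{proof}

\section{Further Questions}

Our argument does not remove the factor $\log\log q$ from Corollary
\ref{unsigned}. Theorem \ref{cover} provides short vectors in each coset
of $\Gamma_S$, but it gives no control over the signs of their
coordinates. Can the same selection of generators be combined with a
covering theorem for simplices, without a loss that grows with the rank?

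The examples in Remark \ref{sharp} have $t$ of order $\log p$. For larger
$t$, counting gives only a lower bound of order
$\log p/\log(2+t/\log p)$. One can ask whether this is the true order of
$\delta(k,p)$ throughout the range $\varphi(t)\geq\log p$. A positive
answer would mean that $O(1/\epsilon)$ terms suffice when
$t\geq p^{\epsilon}$.

Finally, the exponents in the two bounds of Corollary \ref{affine} differ
by a factor of $2$. That factor comes from the overlaps between
translates allowed in the proof of Lemma \ref{key}. We do not know whether
Theorem \ref{main} holds with $1/D$ in place of $2/D$.

\begin{thebibliography}{99}

\bibitem{Bovey} J.~D. Bovey, A new upper bound for Waring's problem
(mod $p$), \emph{Acta Arith.} 32 (1977), 157--162.

\bibitem{CCP} J.~A. Cipra, T. Cochrane and C. Pinner, Heilbronn's
conjecture on Waring's number (mod $p$), \emph{J. Number Theory} 125
(2007), 289--297.

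\bibitem{CC} T. Cochrane and J. Cipra, Sum-product estimates applied to
Waring's problem over finite fields, \emph{Integers} 11 (2011), A68.

\bibitem{CP} T. Cochrane and C. Pinner, Sum-product estimates applied to
Waring's problem mod $p$, \emph{Integers} 8 (2008), A46.

\bibitem{GK} A.~A. Glibichuk and S.~V. Konyagin, Additive properties of
product sets in fields of prime order, in \emph{Additive Combinatorics},
CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 279--286.

\bibitem{Gr} D.~R. Grayson, Reduction theory using semistability,
\emph{Comment. Math. Helv.} 59 (1984), 600--634.

\bibitem{KL} B. Klartag and J. Lehec, Affirmative resolution of
Bourgain's slicing problem using Guan's bound, \emph{Geom. Funct. Anal.}
35 (2025).

\bibitem{Kon} S.~V. Konyagin, On estimates of Gaussian sums and Waring's
problem for a prime modulus, \emph{Trudy Mat. Inst. Steklov.} 198 (1992),
111--124.

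\bibitem{LMT} M.~W. Liebeck, D. Macpherson and K. Tent, Primitive
permutation groups of bounded orbital diameter, \emph{Proc. London Math.
Soc.} 100 (2010), 216--248.

\bibitem{MS} A. Mar\'oti and S.~V. Skresanov, Bounds for the diameters of
orbital graphs of affine groups, arXiv:2205.03593.

\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski
theorem, \emph{Ann. of Math.} 199 (2024), 1--49.

\bibitem{Sk} S.~V. Skresanov, On a polynomial bound for the orbital
diameter of primitive affine groups, arXiv:2305.03460.

\bibitem{St} U. Stuhler, Eine Bemerkung zur Reduktionstheorie
quadratischer Formen, \emph{Arch. Math.} 27 (1976), 604--610.

\end{thebibliography}

\end{document}
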